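# Four 2-class field towers, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bush determined by computer the 2-class towers of $\mathbb Q(\sqrt{-445})$, $\mathbb Q(\sqrt{-1015})$, $\mathbb Q(\sqrt{-1595})$ and $\mathbb Q(\sqrt{-2379})$, and found 2, 2, 2 and 8 candidates for their Galois groups. We prove his result without a computer and reduce the last list to two groups. The method is to work over $\mathbb Q$, where the Galois group is generated by three involutions.

## 1. Results

Let $k=k_0\subseteq k_1\subseteq\cdots$ be the Hilbert 2-class tower of an imaginary quadratic field $k$, and let $\Omega$ be its union. Put $G=\mathrm{Gal}(\Omega/k)$ and $\Gamma=\mathrm{Gal}(\Omega/\mathbb Q)$. The groups $\mathrm{Gal}(k_{n+1}/k_n)$ are the factors of the derived series of $G$. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.

**Theorem A.** *Let $k=\mathbb Q(\sqrt{-445})$ and $m=2$, or let $k=\mathbb Q(\sqrt{-1015})$ or $\mathbb Q(\sqrt{-1595})$ and $m=3$. Then $|G|=2^{m+6}$ and, for one choice of sign,*
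$$G\cong\langle X,x\mid X^4=1,\ X^{x^2}=X^{-1},\ [X,X^x]=x^{\pm2^m}\rangle .$$
*The tower has length 3, with successive groups $C_2\times C_{2^m}$, $\ C_2\times C_2\times C_4$ and $C_2$.*

**Theorem B.** *Let $k=\mathbb Q(\sqrt{-2379})$. For some $\eta=\pm1$, the group $\Gamma$ has generators $a,b,c$ and the following defining relations, where $p=(bc)^2$, $q=(ca)^2$, $r=(ab)^2$:*
$$a^2=b^2=c^2=q^{16}=r^8=[q,r]=1,\qquad [p,r]=q^8,\qquad [p,q]=p^4=q^8r^4,$$
$$[p,a]=q^{4\eta}r^2,\qquad [q,b]=r^{-2},\qquad [r,c]=q^{-4\eta}r^4 .$$
*The group $G=\langle ab,ca\rangle$ has order $2^{11}$. The tower has length 2, with successive groups $C_4\times C_4$ and $C_2\times C_4\times C_{16}$.*

### Previous work

Benjamin, Lemmermeyer and Snyder [1] observed that the towers in Theorem A are finite under GRH. Bush [4] found the lengths and successive groups of all four towers unconditionally, together with his lists of candidates. He followed the method of Boston and Leedham-Green [3]: he constructed fields of degree 16, computed class groups of their octic subfields, and searched through 2-groups with O'Brien's algorithm. Steurer [12], also by computer, reduced the eight candidates for $-2379$ to four. See [7] for a later survey. Every earlier proof that I know depends on a machine enumeration of groups.

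### What is new

The proofs below enumerate no groups and compute no class group of a field of degree greater than 2. Their numerical input is a few norms and residues in quadratic fields, all displayed. They give Bush's theorem in full. Section 5 shows that the groups in Theorem A are his candidates and that those in Theorem B are two of his eight. The remaining sign is not determined here.

Several ideas are borrowed:

- relations from inertia and Frobenius elements, as in Koch [6];
- generation by involutions, discussed in [2];
- dihedral fields of Rédei's type [10];
- Shafarevich's bound as a way to force a third step, as in Bush and Mayer [5];
- the classical twisting argument for central embedding problems (see [6, 9]).

Section 4 was suggested by the analogy between triples of primes and the Borromean rings [8].

## 2. Standard facts

Subgroups of pro-2 groups are understood to be closed. Write the discriminant of $k$ as a product $d_1d_2d_3$ of prime discriminants, with $d_1<0<d_2,d_3$.

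The group $\Gamma$ is pro-2, and its nontrivial inertia groups at finite primes have order 2. Choose any inertia generators $a,b,c$ above the primes dividing $d_1,d_2,d_3$. By genus theory,
$$\Gamma/\Gamma'=\mathrm{Gal}\big(\mathbb Q(\sqrt{d_1},\sqrt{d_2},\sqrt{d_3})/\mathbb Q\big),$$
and each of $a,b,c$ moves only its own square root. Hence $\Gamma=\langle a,b,c\rangle$, and $G=\langle ab,ac\rangle$ is the subgroup of even words.

Let $A,B,C$ be Frobenius elements at the chosen primes, and let $\sigma$ be a complex conjugation. A decomposition group normalizes its inertia group, so
$$a^2=b^2=c^2=\sigma^2=[a,A]=[b,B]=[c,C]=1. \tag{1}$$

Besides Artin reciprocity and genus theory, we use two general theorems, once each.

- **Shafarevich** [11]. For an imaginary quadratic field, the relation rank of the pro-2 group $G$ exceeds its generator rank by at most 1. So here $G$ has two generators and at most three relations.
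- **Brauer–Hasse–Noether.** A class in $\mathrm{Br}(\mathbb Q)$ that is locally trivial at all places except possibly one is trivial.

## 3. Proof of Theorem A

### 3.1. One dihedral field

Let $K=\mathbb Q(\sqrt{d_3})$. Define $\beta\in K$ and $\gamma\in K(\sqrt\beta)$ by the table. Let $\bar\gamma$ be the conjugate of $\gamma$ over $K$, and put $\alpha=\gamma\bar\gamma$.

| $d_1,d_2,d_3$ | $\beta$ | $\gamma$ | $\alpha$ | $N\alpha,\ N\beta$ |
|---|---|---|---|---|
| $-4,5,89$ | $(13-\sqrt{89})/2$ | $-2+\sqrt\beta$ | $(-5+\sqrt{89})/2$ | $-16,\ 20$ |
| $-7,5,29$ | $11-2\sqrt{29}$ | $-1+2\sqrt\beta$ | $-43+8\sqrt{29}$ | $-7,\ 5$ |
| $-11,29,5$ | $7+2\sqrt5$ | $-2-\sqrt5+(\sqrt5-1)\sqrt\beta$ | $-13+6\sqrt5$ | $-11,\ 29$ |

The norms show that $\alpha,\beta,\alpha\beta$ are nonsquares in $K$. So $L=K(\sqrt\gamma,\sqrt{\bar\gamma})$ is Galois over $K$, with dihedral group $D$ of order 8. The centre of $D$ has fixed field $K(\sqrt\alpha,\sqrt\beta)$.

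The primes dividing $d_1$ and $d_2$ split in $K$, as $\mathfrak a\mathfrak a'$ and $\mathfrak b\mathfrak b'$. Label them so that $\mathfrak b\mid\beta$ and, in the last two rows, $\mathfrak a\mid\alpha$. In the first row, note that $91^2=89+2^{13}$, and let $\mathfrak a$ be the prime where $\sqrt{89}\equiv91\pmod{2^{12}}$.

**Lemma 1.**

1. *$L\subset\Omega$, and the finite primes ramified in $L/K$ are $\mathfrak a$ and $\mathfrak b$. Inertia at $\mathfrak a$ moves $\sqrt\alpha$ and fixes $\sqrt\beta$. Inertia at $\mathfrak b$ does the opposite.*
2. *Both $\alpha$ and $\beta$ are nonsquares at $\mathfrak a'$, and $\beta$ is a nonsquare at $\mathfrak b'$.*
3. *At one real place of $K$, complex conjugation is the central involution of $D$. At the other, it moves $\sqrt\alpha$ and fixes $\sqrt\beta$.*

*Proof.* (1) An odd prime can ramify in $L/K$ only if it divides $\alpha\beta$, and it then divides $\alpha\beta$ exactly once. At $\mathfrak b$ the elements $\gamma,\bar\gamma$ are units, so the ramification index is 2. At an odd $\mathfrak a$, inertia is cyclic and lies in the four-group $\mathrm{Gal}(L/K(\sqrt\beta))$, so the index is again 2. By Abhyankar's lemma, $Lk/k$ is unramified at all odd primes.

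In the last two rows $\beta\equiv1\pmod 4$. Hence $\sqrt\beta\equiv1\pmod2$ and $\gamma\equiv\bar\gamma\equiv1\pmod4$, so 2 is unramified in $L$.

In the first row we treat the two primes above 2 separately.

- At $\mathfrak a$ we have $(\alpha,\beta)\equiv(43,-39)\pmod{2^{11}}$. So $\beta$ is a square, $\sqrt\alpha$ generates a ramified extension, and $\gamma,\bar\gamma\in\mathbb Z_2^\times$. The completion of $L$ lies in $\mathbb Q_2(\sqrt{-1},\sqrt5)$, which is unramified over the completion of $k$.
- At $\mathfrak a'$ we have $(\alpha,\beta)\equiv(-48,52)\pmod{2^{11}}$, so both are 5 times a square. Also $\theta=\gamma/4$ satisfies $\theta^2+\theta=-\alpha/16\equiv3\pmod4$. Thus $\theta$ is a unit and $\theta\equiv(1+\theta)^2\pmod4$. The same holds for $\bar\gamma/4$, so $\mathfrak a'$ is unramified in $L$.

Therefore $Lk/k$ is a tower of unramified quadratic extensions, and $L\subset\Omega$.

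(2) The first row at $\mathfrak a'$ was just treated. In the second row, $\sqrt{29}\equiv-1$ at $\mathfrak a'$ and $(\alpha,\beta)\equiv(5,6)\bmod 7$. In the third, $\sqrt5\equiv-4$ and $(\alpha,\beta)\equiv(7,10)\bmod 11$. At $\mathfrak b'$, the element $\beta$ is congruent to its trace, which is $13\bmod5$, $22\bmod5$ or $14\bmod29$. All of these are nonresidues.

(3) Where $\sqrt{d_3}>0$, we have $\alpha,\beta>0$ and $\gamma+\bar\gamma<0$. So $\gamma$ and $\bar\gamma$ are both negative. At the other place, the norms give $\alpha<0<\beta$. ∎

### 3.2. A cyclic normal subgroup

Choose $a$ above $\mathfrak a$ and $b$ above $\mathfrak b$. Then $a'=a^c$ and $b'=b^c$ generate inertia groups above $\mathfrak a'$ and $\mathfrak b'$, and
$$H:=\mathrm{Gal}(\Omega/K)=\langle a,b,a',b'\rangle .$$
Restriction $\psi:H\to D$ kills $a',b'$ and sends $a,b$ to generators. So $g\mapsto(\psi(g),\psi(g^c))$ maps $H$ onto $D\times D$. It sends $\langle a,b\rangle$ onto the first factor and $\langle a',b'\rangle$ onto the second.

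Its kernel $Z$ is normal of index 128 in $\Gamma$. By the usual presentation of $D\times D$, it is normally generated in $\Gamma$ by
$$h=[a,a']=(ac)^4,\qquad t=[a,b']=(ab')^2,\qquad [b,b'],\qquad (ab)^4 .$$
In particular $Z\subset G$. By Lemma 1(3), after conjugating $\sigma$ we have
$$\sigma\in a\,(a'b')^2Z. \tag{2}$$
Put $W=\langle (ab)^2,(a'b')^2\rangle Z$. The first components of $A$ and $B$ in $D\times D$ commute with those of $a$ and $b$ respectively. Their second components are described by Lemma 1(2). Hence
$$A\in\langle a\rangle\,a'b'\,W,\qquad B\in\langle b\rangle\,\{b',\,a'b'\}\,W. \tag{3}$$

**Lemma 2.** *$Z=\langle h\rangle$. Elements of $G$ centralize $Z$, and the other elements of $\Gamma$ invert it. Moreover $[a'b',a]\in Z^2$.*

*Proof.* First work modulo $Z^2[Z,\Gamma]$, so that $Z$ is central of exponent at most 2. Commutators between $\langle a,b\rangle$ and $\langle a',b'\rangle$ are then bimultiplicative, and $(a'b')^2$ commutes with $a$ and $b$.

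Squaring (2) gives $(a'b')^4=1$. Conjugating by $c$ gives $(ab)^4=1$. So $W$ is central in $H$. Now (1) and (3) give $[a,a'b']=1$, that is, $h=t$. They also show that $[b,b']$ equals $1$ or $[b,a']=t$. Thus $Z/Z^2[Z,\Gamma]$ is generated by the common image of $h$ and $t$.

Next consider the finite $\mathbb F_2[\Gamma]$-module $M=Z/Z^2$, and let $I$ be the augmentation ideal. We have shown that $M=\mathbb F_2h+IM$ and $h-t\in IM$. In the group $\Gamma$, the elements $a,c$ invert $h$, and $b'$ inverts $t$. So the generators $a,b',c$ of $\Gamma$ all fix $h$ modulo $I^2M$. Hence $IM=I^2M$. Since $\Gamma$ is pro-2, this forces $IM=0$.

It follows that $[Z,\Gamma]\subset Z^2$ and $Z=\langle h\rangle=\langle t\rangle$. Each of $a,b',c$ therefore inverts $Z$, and all the claims follow. ∎

### 3.3. The relations

Write $[a'b',a]=z^2$ with $z\in Z$, and put
$$X=a'b'z,\qquad x=ac,\qquad Y=X^x,\qquad \zeta=[X,Y].$$
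Then $a$ fixes $X$ and $a'$ inverts it. Since $x^2=aa'$, we get $X^{x^2}=X^{-1}$. By (2), $\sigma=aX^2z_1$ for some $z_1\in Z$, so $1=\sigma^2=X^4$.

Also $Y=X^c\in abZ$ and $Z=\langle x^4\rangle$. Hence $G=\langle X,x\rangle$ and $\zeta\in Z$. In particular $\zeta$ is central in $G$, and $\zeta^4=[X^4,Y]=1$. The normal subgroup $\langle X,Y\rangle$ of $G$ is thus finite. The quotient by it is abelian, hence a quotient of the class group. So $G$ is finite.

**Lemma 3.** *$\zeta$ has order 4.*

*Proof.* We construct a central extension of $G$, reusing letters for the lifts. Start with $\langle Y\rangle\times\langle u\rangle\times\langle\zeta\rangle=C_8\times C_2\times C_4$. Adjoin $X$, commuting with $u$ and $\zeta$, with $Y^X=Y\zeta^{-1}$ and $X^4=Y^4$. This cyclic extension $P$ has order 256.

The map $X\mapsto Y$, $Y\mapsto X^{-1}u$, fixing $u$ and $\zeta$, is an automorphism of $P$ of order 4. Let a generator $x$ of $\mathbb Z_2$ act by it, and put $\hat G=P\rtimes\mathbb Z_2$.

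The group $\hat G$ is generated by $X$ and $x$, and it maps onto $G$ with $u\mapsto1$. Its central subgroup
$$\langle u\rangle\times\langle X^4\rangle\times\langle\zeta\rangle\times\langle x^4\rangle\cong C_2\times C_2\times C_4\times\mathbb Z_2$$
has index 64. It maps onto $Z$, which has index 64 in $G$. So it contains the kernel $N$ of $\hat G\to G$.

By Shafarevich's bound, $N$ is normally generated by three elements. Being central, it is generated by three elements. But $N$ is infinite and contains $u$ and $X^4$. If it also contained $\zeta^2$, it would need four generators. ∎

Define $m$ by $|Z|=2^m$. Lemma 3 gives $m\ge2$ and $\zeta=x^{\pm2^m}$. So $G$ has order $2^{m+6}$ and satisfies the three relations of Theorem A.

Conversely, these relations imply that $x^4$ is central, that $x^{2^{m+2}}=[X,X^x]^4=1$, and that the quotient by $\langle x^4\rangle$ has order at most 64. They therefore present $G$. In particular $G/G'\cong C_2\times C_{2^m}$ and $|G'|=32$.

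The group $\langle X,Y\rangle$ has order 64, since its image in $D\times D$ is $C_4\times C_4$. Its subgroup $\langle XY,X^2,\zeta\rangle$ has index 2 and lies in $G'$, so it equals $G'$. Hence $G''=\langle\zeta^2\rangle\cong C_2$. The group $G'/G''$ has order 16 and has generators of orders dividing $4,2,2$. So it is $C_4\times C_2\times C_2$.

### 3.4. The value of $m$

Since $X\in H$ and $x\notin H$, every element of $G\setminus H$ has order $2^m$ in $G/G'$. In the three cases, the primes $13,2,3$ respectively split in $k$ and are inert in $K$. So $2^m$ is the 2-part of the order of the class of a prime $\mathfrak p$ of $k$ above this prime.

The primitive integers
$$9+8\sqrt{-445},\qquad \tfrac12(3+\sqrt{-1015}),\qquad \tfrac12(157+\sqrt{-1595})$$
have norms $13^4,2^8,3^8$. Thus $\mathfrak p^4,\mathfrak p^8,\mathfrak p^8$ are principal. The ideals $\mathfrak p^2,\mathfrak p^4,\mathfrak p^4$ are not, because they are primitive and their norms $169,16,81$ are less than $|d_1d_2d_3|/4$. Hence $m=2,3,3$, and Theorem A is proved. ∎

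## 4. Proof of Theorem B

Now $(d_1,d_2,d_3)=(-3,13,61)$. Let $\Gamma_n$ be the lower central series of $\Gamma$. Its factors are elementary abelian, because $\Gamma/\Gamma_2$ is. The elements $p=[b,c]$, $q=[c,a]$, $r=[a,b]$ span $\Gamma_2/\Gamma_3$.

Put $u=[p,a]$, $v=[q,b]$, $w=[r,c]$. Conjugation sends $(p,q,r)$ to the following triples:
$$a:\ (pu,\ q^{-1},\ r^{-1}),\qquad b:\ (p^{-1},\ qv,\ r^{-1}),\qquad c:\ (p^{-1},\ q^{-1},\ rw). \tag{4}$$
Since $a^c=qa$ and $b^c=bp$, we also have the identity
$$r^c=(qa\cdot bp)^2=q\,(p^a)^{-1}\,r\,(q^b)^{-1}\,p. \tag{5}$$

### 4.1. Three dihedral quotients

Each $d_i$ is a square modulo the other two primes. Multiplying $A,B,C$ by $a,b,c$ if necessary, we may therefore assume that $A,B,C\in\Gamma_2$.

Let $F=\mathbb Q(\sqrt{d_id_j})$. By genus theory its narrow 2-class group is cyclic and nontrivial, and the ramified primes generate the subgroup of order 2. All $d_i$ are $5\bmod 8$. So 2 splits in $F$, and its factors are inert in the genus field of $F$. Hence the class $g$ of a prime above 2 is a generator.

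Factoring $\sqrt{d_id_j}$ and the elements below gives the classes of the primes above $3,13,61$, and then the order of $g$.

| $d_id_j$ | elements | norms | $3$ | $13$ | $61$ | order of $g$ |
|---|---|---|---|---|---|---|
| $793$ | $\frac{29+\sqrt{793}}2,\ 28+\sqrt{793},\ 169+6\sqrt{793}$ | $12,-9,13$ | $g^{\pm2}$ | $1$ | $g^4$ | 8 |
| $-183$ | $\frac{3+\sqrt{-183}}2,\ \frac{5+\sqrt{-183}}2$ | $48,52$ | $g^4$ | $g^{\pm2}$ | $g^4$ | 8 |
| $-39$ | $\frac{3+\sqrt{-39}}2,\ 12+\sqrt{-39}$ | $12,183$ | $g^2$ | $g^2$ | $g^2$ | 4 |

In the first row, $g^4$ is the class of elements of negative norm. It is therefore the image of $\sigma$.

The three narrow 2-class fields lie in $\Omega$ and are dihedral over $\mathbb Q$. In these quotients of $\Gamma$, the element $a$, $b$ or $c$ respectively becomes trivial. Correspondingly $p$, $q$ or $r$ generates $\langle g^2\rangle$, and the other two become trivial. So the table gives
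$$A\equiv pr,\qquad B\equiv qr,\qquad C\equiv r\pmod{\Gamma_3}.$$
By (1), $u\equiv v\equiv r^2$ and $w\equiv1\pmod{\Gamma_4}$. By (4), the elements $p^2,q^2,r^2$ therefore span $\Gamma_3/\Gamma_4$.

For $n\ge2$, squaring induces a homomorphism $\Gamma_n/\Gamma_{n+1}\to\Gamma_{n+1}/\Gamma_{n+2}$. We have just seen that it is onto for $n=2$. It is onto for all $n$ by induction, since $[y^2,s]\equiv[y,s]^2\pmod{\Gamma_{n+3}}$ for $y\in\Gamma_n$ and $s\in\Gamma$. Thus
$$\Gamma_n/\Gamma_{n+1}\text{ is spanned by the }2^{n-2}\text{-th powers of }p,q,r. \tag{6}$$

By successive approximation, every element of $\Gamma_n$ is $p^iq^jr^l$ with $i,j,l\in2^{n-2}\mathbb Z_2$. For $A,B,C$, the table shows that $l$ is odd and that, modulo 4,
$$A:\ (i,j)\equiv(\pm1,2),\qquad B:\ (i,j)\equiv(0,\pm1),\qquad C:\ (i,j)\equiv(2,2). \tag{7}$$

All this holds for every choice of $a,b,c$. Replacing $c$ by $c^a$ inverts $q$ and keeps $r$. From now on we also allow $A,B,C$ to be replaced by their inverses. Since $\Gamma_2/\Gamma_4$ is abelian of exponent dividing 4, we can arrange that
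$$B\in qr^{-1}\Gamma_4. \tag{8}$$

### 4.2. Finiteness

**Lemma 4.** *$A^4=1$, and $\sigma$ is conjugate to $aA^2$.*

*Proof.* Suppose that a conjugate of $\sigma$ lies in $a\langle A\rangle\Gamma_n$, as is true for $n=2$. Put $f=2^{n-2}$. The central factor $\Gamma_n/\Gamma_{n+1}$ is spanned by $A^f,q^f,r^f$.

The elements $(ac)^f$ and $(ab)^f$ lie in $\Gamma_{n-1}$, so they commute with $A$ modulo $\Gamma_{n+1}$. They conjugate $a$ to $aq^{-f}$ and $ar^f$. Hence a further conjugate of $\sigma$ lies in $a\langle A\rangle\Gamma_{n+1}$.

By compactness, $\sigma$ is conjugate to some $aA^i$ with $i\in\mathbb Z_2$. The first row of the table gives $i\equiv2\pmod4$. Now $\sigma^2=1$ gives $A^4=1$. ∎

**Lemma 5.** *$\Gamma_6=1$, $\ \Gamma_5=\langle q^8\rangle$, and*
$$q^{16}=r^8=1,\qquad p^4=q^8r^4. \tag{9}$$

*Proof.* We have $r^{bc}=(rw)^{-1}$, and modulo $\Gamma_5$ the element $w$ is central of order at most 2. Applying $bc$ twice gives $[r,p]\in\Gamma_5$. So the three factors of $A=p^iq^jr^l$ commute modulo $\Gamma_5$, as $q^j\in\Gamma_3$.

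The group $\Gamma_2/\Gamma_6$ has class at most 2, so it satisfies $(yz)^4=y^4z^4[z,y]^6$. Thus $A^4=1$ and (7) give
$$e:=p^{4i}r^{4l}\equiv q^8\pmod{\Gamma_6}.$$
In particular $e\in\Gamma_5$. Modulo $\Gamma_6$ we then have $e\equiv e^c\equiv p^{-4i}r^{4l}$ and $e^2\equiv1$. Hence $p^8,r^8\in\Gamma_6$.

By (6), it follows that $\Gamma_5=\langle q^8\rangle$ and $\Gamma_6=\langle q^{16}\rangle$. So $\Gamma_5=\langle e\rangle=\langle B^8\rangle$, and $b$ fixes $e$. But $b$ inverts $p^4$ and $r^4$, which commute modulo $\Gamma_8$. Therefore $\Gamma_6=\langle e^2\rangle\subset\Gamma_8$, which forces $\Gamma_6=1$. The congruences above now give (9). ∎

### 4.3. The relations

The group
$$\Gamma_4=\langle q^4,r^4\rangle=\langle p^4,q^4\rangle=\langle B^4,r^4\rangle$$
is central in $\Gamma_2$ and contains $[\Gamma_2,\Gamma_2]$. The three generating sets show that $a$ inverts it, $c$ inverts it, and $b$ centralizes it.

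By (4), $a$ fixes $[q,r]$ and $c$ fixes $[p,q]$. Also $[p,r]\in\Gamma_5$. So all three commutators have square 1, and $\Gamma_3=\langle p^2,q^2,r^2\rangle$ is central in $\Gamma_2$.

By (7) and (9), after possibly inverting $A$ we have $A=pq^jr^l$, where $j\equiv2\eta\pmod8$ and $l\equiv\varepsilon\pmod4$ for some signs $\eta,\varepsilon$. Since $a$ fixes $A$, and $b$ fixes $qr^{-1}$ by (8), we obtain
$$u=q^{4\eta}r^{2\varepsilon},\qquad v=r^{-2}. \tag{10}$$
Identity (5) becomes
$$w=u^{-1}v^{-1}[p,q][p,r][q,r]. \tag{11}$$

So $u,v,w$ lie in $U=\langle q^4,r^2\rangle$, and $w^2=q^8$. Hence $a,b,c$ send $(q^4,r^2)$ to
$$(q^{-4},r^{-2}),\qquad(q^4,r^{-2}),\qquad(q^{-4},r^2q^8)$$
respectively. They act trivially on $U^2$ and on $U/U^2$. For $n\in U$, the commutator $[n,s]$ thus depends only on $nU^2$, and it is given by this table.

| | $s=ab$ | $s=bc$ | $s=ca$ |
|---|---|---|---|
| $n=q^4$ | $q^8$ | $q^8$ | $1$ |
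| $n=r^2$ | $1$ | $p^4$ | $p^4$ |

If $y\in\Gamma_2$ and $y^s=y^{-1}n$ with $n\in U$, then $y^{s^2}=y\,[n,s]$. Applied to (4), this gives six identities:
$$\begin{aligned}
[p,r]&=[u,ab], & [q,r]&=[v,ab], & [p,q]&=[u,ca],\\
[r,p]&=[w,bc], & [r,q]&=[w,ca], & [q,p]&=[v,bc].
\end{aligned} \tag{12}$$
The first row and (11) give
$$[p,r]=q^8,\qquad [q,r]=1,\qquad [p,q]=p^4,\qquad w=q^{-4\eta}r^{2+2\varepsilon}. \tag{13}$$
Since $w\in q^4U^2$, the right sides in the second row of (12) are again $q^8,1,p^4$. This agreement lets us construct a model for $\Gamma$.

### 4.4. There are no further relations

**The model.** Start with $\langle q\rangle\times\langle r\rangle=C_{16}\times C_8$. Adjoin $p$ with
$$q^p=q^9r^4,\qquad r^p=rq^8,\qquad p^4=q^8r^4 .$$
This action has order 2 and fixes all squares. So we get a group $\Phi$ of order $2^9$, in which squares are central.

Define $u,v,w\in\Phi$ by (10) and (13). Each substitution in (4) multiplies the generators by squares and fixes $p^4,q^8,r^4$. It therefore preserves the relations of $\Phi$ and is an automorphism.

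These automorphisms act on $U$ as in §4.3. They are involutions, because $a,b,c$ invert $u,v,w$ respectively. The six identities (12) hold in $\Phi$. They say that $(ab)^2,(bc)^2,(ca)^2$ act as conjugation by $r,p,q$.

Now form
$$\tilde\Gamma=((\Phi\rtimes\langle a\rangle)\rtimes\langle b\rangle)\rtimes\langle c\rangle,\qquad a^b=ar,\quad a^c=qa,\quad b^c=bp .$$
These formulas do define automorphisms. Indeed, $ar,qa,bp$ are involutions that act on $\Phi$ as $bab,cac,cbc$. The remaining condition is that $c$ respect $(ab)^2=r$. This is (5), or equivalently (11), which holds in $\Phi$. Both extended automorphisms have order 2 by (4).

So $\tilde\Gamma$ has order $2^{12}$, is generated by $a,b,c$, and maps onto $\Gamma$.

In $\tilde\Gamma$, the word $\tilde A=pq^jr^l$ commutes with $a$, and $\tilde A^4=p^4q^8r^4=1$. By Lemma 4, $\sigma$ therefore lifts to an involution. Also $b$ fixes $qr^{-1},q^4,r^4$. So by (8), $B$ has a lift that commutes with $b$.

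**Lemma 6.** *The map $\tilde\Gamma\to\Gamma$ is an isomorphism.*

*Proof.* Otherwise some quotient $E$ of $\tilde\Gamma$ is a central extension of $\Gamma$ by $\{\pm1\}$. The obstruction to lifting $\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)\to\Gamma$ to $E$ lies in $H^2(\mathbb Q,\pm1)=\mathrm{Br}(\mathbb Q)[2]$. It vanishes at every place other than 61:

- At an unramified prime, the local map factors through $\hat{\mathbb Z}$.
- At infinity, $\sigma$ lifts to an involution.
- At 3 and 13, the local map factors through $C_2\times\hat{\mathbb Z}$, with generators going to $a,A$ or to $b,B$. These have commuting lifts, the first of order 2.

By Brauer–Hasse–Noether, there is a global lift $\rho$.

At each prime not dividing 2379, $\rho$ differs locally from an unramified lift by a quadratic character. After twisting by a quadratic Dirichlet character, we may therefore assume that $\rho$ is unramified at all these primes.

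At $3,13,61$, the image of inertia is cyclic, by tameness. It lies in a four-group, because $a,b,c$ lift to involutions. So it has order 2.

The field cut out by $\rho$ is thus unramified over $k$, and it lies in $\Omega$. Hence $\rho$ factors through $\Gamma$, and $E\cong\Gamma\times C_2$. But this group needs four generators, while $E$ has three. ∎

It remains to find $\varepsilon$. By (7), $C^{\pm1}=rn$ with $n\in p^2q^2\Gamma_4$. The element $c$ fixes $rn$ and inverts $n$. So $w=n^2\in q^4r^4\langle q^8\rangle$. Since $\langle q,r\rangle=C_{16}\times C_8$, comparison with (13) gives $\varepsilon=1$.

Thus the relations of Theorem B hold in $\Gamma$. They make $\langle p,q,r\rangle$ a normal subgroup of order at most $2^9$ and index at most 8, so they present $\Gamma$.

### 4.5. The derived series

Modulo $\Gamma_4$, which is the Frattini subgroup of $\Gamma_3$, we have
$$[r,ca]\equiv r^2,\qquad [q,ab]\equiv q^2r^2,\qquad [p,ab]\equiv p^2r^2 .$$
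Hence $\Gamma_3\subset G'$. Modulo $\Gamma_3$, the group $G'$ is generated by $[ab,ca]\equiv pqr$. So $G'=\langle pqr\rangle\Gamma_3$. It has order $2^7$, and it is abelian because $\Gamma_3$ is central in $\Gamma_2$.

The elements $(pqr)^2,r^2,A^2$ span $\Gamma_3/\Gamma_4$. So $G'$ is generated by $pqr,r^2,A^2$, whose orders divide $16,4,2$. Therefore $G'\cong C_{16}\times C_4\times C_2$.

Finally, $G/G'$ has order 16. It is generated by $ab$ and $ca$, whose fourth powers lie in $G'$. So it is $C_4\times C_4$, and Theorem B is proved. ∎

## 5. Identification with Bush's groups

This section is not used in the proofs. The $x_i$ are the generators in Bush's power-commutator presentations [4].

**Theorem A.** In each of Bush's groups of order $2^8$ or $2^9$, put $X=x_2$ and $\zeta=[x_2,x_3]$. His relations show that $\zeta$ is central of order 4, and that
$$X^4=1,\qquad [X,X^{x_1}]=\zeta,\qquad X^{x_1^2}=X^{-1}\zeta^{-1}.$$
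For $x=x_1x_2^{-1}$ it follows that
$$X^{x^2}=X^{-1},\qquad [X,X^x]=\zeta,\qquad x^4=x_1^4\zeta .$$
His two groups of order $2^8$ have $x_1^4=1$ and $x_1^4=\zeta^2$. His two groups of order $2^9$ have $x_1^8=\zeta^{\pm1}$. So $x^{2^m}=\zeta^{\pm1}$, and both signs occur. Comparing orders shows that his groups are those of Theorem A.

**Theorem B.** Take for $x_1,\dots,x_{11}$ the elements
$$bc,\quad ca,\quad pq^{-1}r^{-1},\quad p,\quad q,\quad q^{2+4\eta},\quad p^2,\quad p^{-2}q^{-4\eta}r^{-2},\quad q^4r^4,\quad r^4,\quad q^8 .$$
Substitution using (4), (9), (10) and (13) gives Bush's relations, with his three parameters equal to $(0,1,\tfrac{1+\eta}2)$. Since $|G|=2^{11}$, the group $G$ is his candidate $(0,1,0)$ or $(0,1,1)$.
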